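\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\tO}{\tilde{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Minimum Cuts in Directed Graphs via Random Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cen, Li, Nanongkai, Panigrahi, and Saranurak that a mincut of a weighted directed graph can be found in $\tO(m\sqrt n+n^2)$ time. Our algorithm repeatedly merges a random cluster of vertices into a neighboring cluster, which it chooses in proportion to a maximum flow. If a mincut has $k$ vertices on its sink side, one run finds a mincut with probability at least $1/k$. The analysis needs only the maxflow mincut theorem and path decomposition of flows. It uses no sparsification and no arborescences.
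\end{abstract}

\section{Introduction}

A {\em minimum cut} (or mincut) of a weighted directed graph is a nonempty proper subset of the vertices whose entering edges have the least total weight. With $n$ vertices and $m$ edges, one can be found by $2(n-1)$ maxflow calls, or in $\tO(mn)$ time by the algorithm of Hao and Orlin~\cite{HO94}. Cen, Li, Nanongkai, Panigrahi, and Saranurak~\cite{CLNPS21} broke this barrier by reducing the problem to $\tO(\sqrt n)$ maxflow calls. In this paper, we give an elementary proof of their theorem. As in their work, weights are polynomially bounded nonnegative integers, and ``whp'' means with probability at least $1-n^{-c}$ for any desired constant $c$.

\begin{theorem}
\label{thm:main}
A minimum cut of a weighted directed graph with $n$ vertices and $m$ edges can be found whp by a Monte Carlo algorithm that runs in $\tO(m\sqrt n+n^2)$ time.
\end{theorem}

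The proof occupies Sections~\ref{sec:algorithm} and~\ref{sec:merging}. Section~\ref{sec:batching}, which is not needed for Theorem~\ref{thm:main}, shows that the same method also gives the reduction to $\tO(\sqrt n)$ calls of an arbitrary maxflow subroutine.

\paragraph{Our Techniques.}
Fix a root $s$, and let $T\not\ni s$ be the sink side of a mincut, of weight $\lambda$. When $T$ is large, a maxflow from $s$ to a random vertex is likely to find a mincut. When $T$ is small, we use a process modeled on Karger's contraction algorithm for undirected graphs~\cite{Kar93}:
\begin{itemize}
\item We keep a partition of the vertices into clusters, each with a center. A step picks a random center $t\ne s$ and computes a maxflow to $t$ from the outside of its cluster. The cluster then joins the cluster in which a random unit of this flow starts.
\item We hope that every vertex of $T$ keeps its center inside $T$. If so, the cluster of the last center in $T$ contains all of $T$, and its maxflow finds a mincut.
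\item A step can break this property only if the sampled unit of flow crosses into $T$. Each cluster receives at least $\lambda$ units of flow, whereas all clusters {\em together} have only $\lambda$ units of capacity into $T$. So when $j$ centers remain in $T$, removing a random one fails with probability at most $1/j$, and we succeed with probability at least $\prod_{j=2}^{|T|}(1-1/j)=1/|T|$.
\item A random one of $i$ clusters holds at most a $1/i$ fraction of the graph on average. Hence all the flow instances of a run have expected total size $O(m\log n)$.
\end{itemize}

\paragraph{Previous Work.}
The proof in~\cite{CLNPS21} handles a small $T$ by guessing $\lambda$, sampling edges, overlaying an expander, packing arborescences by multiplicative weights, and running maxflows along a centroid decomposition of a sampled arborescence. The later version with Quanrud~\cite{CLNPQS21} replaces the expander by a star and improves the bound for dense graphs, but keeps this outline.

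We borrow three things from~\cite{CLNPS21}: the use of random sinks for large cuts, the flow instance that separates one vertex of a piece from everything outside the piece, and (in Section~\ref{sec:batching}) the solution of many such instances in one call. The telescoping product follows Karger's analysis~\cite{Kar93}. Growing clusters along entering edges is familiar from minimum-cost arborescence algorithms~\cite{Edm67}, and the coin flips in Section~\ref{sec:batching} are the random-mate technique of parallel algorithms~\cite{MR85}. To our knowledge, the flow-guided merging rule and its $1/|T|$ guarantee are new.

\paragraph{Recent Work.}
After almost-linear time approximation algorithms appeared (e.g.,~\cite{Qua25,JLSW25}), Fleischmann, Li, Saranurak, and Wang~\cite{FLSW26} reduced the exact problem to maxflows of total size $\tO(m)$. This is stronger than the $\tO(\sqrt n)$-call reduction, and we do not match it. Their proof avoids sparsification by repeatedly resampling an arborescence. It uses an estimate of $\lambda$, Edmonds' packing theorem, a flow network compressed by heavy-light decomposition and segment trees, randomized flow rounding, Tarjan's algorithm for two disjoint arborescences, and the centroid routine of~\cite{CLNPS21,CLNPQS21}. Our proof needs none of these.

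\section{The Mincut Algorithm}
\label{sec:algorithm}

Let $G=(V,E)$ be the input graph, with weights $w$ and $n\ge 2$. Delete all loops and edges of weight zero. We may assume that $G$ is strongly connected, since otherwise graph search finds a cut of weight zero. For $X\subseteq V$, let $\delta^-(X)$ be the total weight of the edges entering $X$. Fix any vertex $s$.

\begin{definition}
An {\em $s$-cut} is a nonempty set $X\subseteq V\setminus\{s\}$, and its weight is $\delta^-(X)$. An {\em $s$-mincut} is an $s$-cut of least weight.
\end{definition}

A mincut of $G$ either is an $s$-cut, or its complement is an $s$-cut of the same weight in the reversed graph. So it suffices to find $s$-mincuts in $G$ and in its reverse. For the analysis, fix an $s$-mincut $T$ of $G$ and let $\lambda=\delta^-(T)>0$. The algorithm knows neither $T$ nor $\lambda$.

We use the same maxflow algorithm as~\cite{CLNPS21}. It is due to van den Brand et al.~\cite{BLLSSSW21}, and on a graph with $n'$ vertices, $m'$ edges, and integer capacities at most $W$, it finds a maximum flow with high probability in $(m'+n'^{3/2})\,\mathrm{polylog}(n'W)$ time. In linear time, we can check that a flow is feasible and maximum, and read off a minimum cut from its residual graph. By rerunning after a failed check, we may assume that every call is correct and that the time bound holds in expectation.

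There are two cases, and we run a procedure for each.
\begin{enumerate}
\item If $|T|>\sqrt n$, we pick $t\in V\setminus\{s\}$ uniformly at random and compute a minimum $s$-$t$ cut. Its sink side is an $s$-cut. With probability at least $|T|/n>1/\sqrt n$ we have $t\in T$, and then this cut has weight $\lambda$.
\item If $|T|\le\sqrt n$, we run Algorithm~\ref{alg:merge}. By Theorem~\ref{thm:merge} in Section~\ref{sec:merging}, it returns an $s$-cut, which has weight $\lambda$ with probability at least $1/|T|\ge 1/\sqrt n$.
\end{enumerate}
Each procedure takes $\tO(m+n^{3/2})$ expected time. Run both of them $\lceil 2\sqrt n\rceil$ times independently, and keep the lightest cut. This takes $\tO(m\sqrt n+n^2)$ expected time and fails with probability at most $e^{-2}<1/4$. If we stop the computation at four times its expected time bound, then by Markov's inequality it still succeeds with probability at least $1/2$. The best result of $O(\log n)$ such attempts is an $s$-mincut whp, which proves Theorem~\ref{thm:main}.

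\section{Mincut by Random Merging}
\label{sec:merging}

This section proves the guarantee used in the second case.

\begin{theorem}
\label{thm:merge}
Algorithm~\ref{alg:merge} runs in $\tO(m+n^{3/2})$ expected time and returns an $s$-cut. With probability at least $1/|T|$, this cut is an $s$-mincut.
\end{theorem}

The algorithm maintains a partition of $V$ into {\em clusters}. Each cluster has a distinguished vertex, its {\em center}, and $C_t$ denotes the cluster with center $t$. The root $s$ is always a center. The graph $G$ itself is never modified.

For a center $t\ne s$, we define a flow network $G_t$. Take the edges of $G$ whose head lies in $C_t$, with their weights as capacities, and identify all vertices outside $C_t$ to a single source. The sink is $t$. Parallel edges are kept distinct, so every edge remembers its tail in $G$. The source-sink cuts of $G_t$ correspond to the sets $X$ with $t\in X\subseteq C_t$, and all of these sets are $s$-cuts. By the maxflow mincut theorem, a maximum flow $f$ in $G_t$ therefore has value
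\begin{equation}
\label{eq:value}
|f|=\min\{\delta^-(X): t\in X\subseteq C_t\}\ \ge\ \lambda .
\end{equation}
No edge enters the source, so the values $f(e)$ on the edges $e$ entering $C_t$ sum to $|f|$.

\begin{algorithm}[ht]
\caption{Random merging.}
\label{alg:merge}
Make every vertex $v$ the center of its own cluster $C_v=\{v\}$.\\
\While{there is a center other than $s$}{
Pick a center $t\ne s$ uniformly at random.\\
Compute a maximum flow $f$ in $G_t$, and record a set $X$ attaining the minimum in~\eqref{eq:value}.\\
Pick an edge $e$ entering $C_t$ with probability $f(e)/|f|$, and let $u$ be its tail in $G$.\label{line:sample}\\
Move all of $C_t$ into the cluster containing $u$. That cluster keeps its center, and $t$ stops being a center.
}
Return the lightest recorded set.
\end{algorithm}

The reason to sample $e$ by flow rather than by weight is that a cluster with center in $T$ may have absorbed vertices outside $T$. Very heavy edges may enter those vertices, but they can carry flow to $t$ only by way of the cut $T$.

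To make this precise, let $\lambda_t$ be the total weight of the edges that enter $T$ and have their head in $C_t$. The clusters are disjoint, so at all times
\begin{equation}
\label{eq:budget}
\sum_{\text{centers } t}\lambda_t\le\lambda .
\end{equation}
Call the partition {\em good} if every vertex of $T$ lies in a cluster whose center is in $T$. We state two lemmas, derive Theorem~\ref{thm:merge} from them, and then prove them.

\begin{lemma}
\label{lem:flow}
If $t\in T$, then for any maximum flow $f$ in $G_t$, the vertex $u$ chosen in line~\ref{line:sample} satisfies $\Pr[u\notin T]\le\lambda_t/\lambda$.
\end{lemma}

\begin{lemma}
\label{lem:success}
Starting from a good partition with $j$ centers in $T$, the algorithm records an $s$-mincut with probability at least $1/j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Every recorded set is an $s$-cut. The initial partition is good and has $|T|$ centers in $T$, so Lemma~\ref{lem:success} gives the success probability.

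For the running time, give each vertex a cost equal to $\sqrt n$ plus its number of incoming edges. The costs sum to $m+n^{3/2}$. We store each cluster as a list and label each vertex with its center. Since $|C_t|^{3/2}\le|C_t|\sqrt n$, an iteration takes expected time at most $\mathrm{polylog}(n)$ times the total cost of $C_t$. This includes building $G_t$, computing $f$, and relabeling $C_t$. When $i$ centers other than $s$ remain, $C_t$ is uniform among $i$ disjoint sets, so its expected cost is at most $(m+n^{3/2})/i$. Summing over $i=n-1,\ldots,1$ gives $\tO(m+n^{3/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Decompose $f$ into source-sink paths and cycles. Each path uses exactly one edge leaving the source, and the cycles use none. Hence $|f|\cdot\Pr[u\notin T]$ is the total flow on the paths that, read in $G$, start outside $T$. Such a path ends at $t\in T$, so it contains an edge entering $T$. Like every edge of $G_t$, that edge has its head in $C_t$. These edges have total capacity $\lambda_t$, so $|f|\cdot\Pr[u\notin T]\le\lambda_t$. Finally, $|f|\ge\lambda$ by~\eqref{eq:value}.
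\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:success}]
We use induction on $j$. In a good partition, a cluster with center outside $T$ is disjoint from $T$. Moving such a cluster keeps the partition good and does not change the centers in $T$. So consider the first iteration that picks a center $t\in T$, and condition on the partition at its start. Then $t$ is uniform among the $j$ centers in $T$.

If $j=1$, then $t\in T\subseteq C_t$. By~\eqref{eq:value}, the recorded set has weight $\lambda$.

If $j>1$, then averaging Lemma~\ref{lem:flow} over $t$ and applying~\eqref{eq:budget} gives
\[
\Pr[u\notin T]\ \le\ \frac1j\sum_{\text{centers } t\in T}\frac{\lambda_t}{\lambda}\ \le\ \frac1j .
\]
When $u\in T$, the cluster containing $u$ has its center in $T$. The new partition is then good and has $j-1$ centers in $T$. By induction, we succeed with probability at least $\left(1-\frac1j\right)\frac1{j-1}=\frac1j$.
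\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Batching the Maxflow Calls}
\label{sec:batching}

Algorithm~\ref{alg:merge} makes many small maxflow calls. By merging many clusters at a time, we also recover the black-box form of the result of~\cite{CLNPS21}.

\begin{theorem}
\label{thm:calls}
A minimum cut can be found whp using $O(\sqrt n\log^3 n)$ calls to any maxflow subroutine, on graphs with at most $n$ vertices and $m$ edges, and $\tO(m\sqrt n)$ additional time.
\end{theorem}

Take the networks $G_t$ of all centers $t\neq s$, identify their sources, and identify their sinks. The result has at most $n$ vertices and $m$ edges. A flow in it is just a choice of one flow in each $G_t$, and the values add up. So a single call gives a maximum flow in every $G_t$.

Fix $q\in(0,1/2]$. A {\em round} makes this call and records a minimum cut of every $G_t$. Then each center $t\ne s$ independently draws a vertex $u_t$ as in line~\ref{line:sample}, and is independently {\em marked} with probability $q$. The root is never marked. Finally, for every marked $t$ such that the center of $u_t$'s cluster is unmarked, $C_t$ moves into that cluster. A round takes $O(m)$ time apart from the call. Let $\rho=1-q(1-q)$.

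\begin{lemma}
\label{lem:rounds}
Starting from a good partition with $j$ centers in $T$, a sequence of $r+1$ rounds records an $s$-mincut with probability at least $(1-q)^r\bigl(1-(j-1)\rho^r\bigr)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:calls}]
Suppose that $|T|\le\sqrt n$. Start from singleton clusters, and set
\[
q=\frac1{2+\ln n},\qquad r=\left\lceil\frac{\ln(2\sqrt n)}{q(1-q)}\right\rceil=O(\log^2n).
\]
Then $(|T|-1)\rho^r\le1/2$. Since $1-q\ge e^{-q/(1-q)}$ and $(1-q)^{-2}=1+O(1/\log n)$, we also have
\[
(1-q)^r\ \ge\ (1-q)\,(2\sqrt n)^{-1/(1-q)^2}\ =\ \Omega(1/\sqrt n).
\]
By Lemma~\ref{lem:rounds}, $r+1$ rounds succeed with probability $\Omega(1/\sqrt n)$, so $O(\sqrt n\log n)$ independent runs succeed whp. If $|T|>\sqrt n$, the same number of random sinks suffices, as in Section~\ref{sec:algorithm}. We do both, in $G$ and in its reverse.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
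If $j=1$, the first round records an $s$-mincut by~\eqref{eq:value}. If $j>1$ and $r=0$, the bound is not positive. So let $j>1$ and $r\ge1$, and use induction on $r$.

Fix the flows of the first round. For each center $t\in T$, let $p_t=\Pr[u_t\notin T]$. Lemma~\ref{lem:flow} and~\eqref{eq:budget} give $\sum_t p_t\le1$. Let $\cE$ be the event that every marked center $t\in T$ has $u_t\in T$. By a union bound, $\Pr[\cE]\ge1-q$. On $\cE$, the new partition is good. Let $j'$ be its number of centers in $T$.

The event $\cE$ imposes a separate condition on each center's choices, so different centers remain independent given $\cE$. Conditioning only excludes the outcome ``$t$ is marked and $u_t\notin T$'' for the centers $t\in T$. Hence, given $\cE$, a center $t\in T$ is marked with $u_t\in T$ with probability at least $q(1-p_t)$, and any fixed center is unmarked with probability at least $1-q$. As $u_t\notin C_t$, the cluster $C_t$ moves with conditional probability at least $q(1-q)(1-p_t)$. Since $\sum_t(1-p_t)\ge j-1$, we get
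\[
\EE[\,j'-1\mid\cE\,]\ \le\ (j-1)-q(1-q)(j-1)\ =\ \rho\,(j-1).
\]
By induction, the success probability is at least $\Pr[\cE]\,(1-q)^{r-1}\bigl(1-(j-1)\rho^r\bigr)$. If the last factor is negative, there is nothing to prove. Otherwise, the claim follows from $\Pr[\cE]\ge1-q$.
\end{proof}

\end{document}
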